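\documentclass[12pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\topic}[1]{\vspace{0.2cm}\noindent {\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\spread}{\mathsf{spr}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ent}{\mathsf{h}}

\begin{document}

\title{The Bit Complexity of Approximate Hypergraph Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sparsifier stores all cuts of a rank-$r$ hypergraph on $n$ vertices in about $nr/\eps^2$ bits.
We ask whether any other data structure does substantially better, either at the same accuracy or when a large approximation factor is tolerated.
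For factor $1+\eps$, we show that $\Omega(nr\log(2n/r)/\eps^2)$ bits are necessary for all $4\le r\le n$ and all $\eps$ between $n^{-1/2}$ and a small constant, and also for smaller inverse polynomial $\eps$ once $r$ exceeds a suitable constant.
This is tight up to one factor of $\log n$.
We then show that a coarse approximation hardly helps: every factor $r^{o(1)}$ still requires $nr^{1-o(1)}$ bits, whereas a factor polynomial in $r$ allows a polynomial saving.
Earlier lower bounds of this kind needed a factor close to~$1$.
For directed hypergraphs, the same bounds hold with an extra factor of $n$.
The hard instances are coverage functions, and for these we find a threshold at factor $2$.
With $n$ sets and $n$ elements, the complexity is $\Theta(n^2)$ for every fixed factor below $2$, and lies between $n^{2-o(1)}$ and $o(n^2)$ for every fixed factor above $2$.
As an application, we show that a sparsifier preserving the expected spread of every seed set in an undirected network needs $n^{4/3-o(1)}$ edges in the worst case.
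\end{abstract}

\section{Introduction}

\topic{Hypergraph Cuts:}
Hypergraphs model relations among more than two objects, and their cuts are the basic quantity in partitioning and clustering such data.
A hypergraph $H$ has a set $V$ of $n$ vertices and a collection of hyperedges with positive integer weights, of total weight at most $2^{n^{O(1)}}$.
We consider two models.
\begin{enumerate}
\item Undirected model: a hyperedge is a subset of $V$. It is cut by $S\subseteq V$ if it meets both $S$ and $V\setminus S$.
\item Directed model: a hyperedge is a pair of disjoint nonempty subsets of $V$, its tail and its head. It is cut by $S$ if the tail meets $S$ and the head meets $V\setminus S$.
\end{enumerate}
In both models, $\cut_H(S)$ is the total weight of the hyperedges cut by $S$, and the {\em rank} of $H$ is the largest number of vertices in a hyperedge.

\topic{Sparsifiers and Sketches:}
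A cut sparsifier \cite{BK96,KK15} is a reweighted subset of the hyperedges that preserves every cut within a factor $1\pm\eps$.
Sparsifiers with $O(n\log n/\eps^2)$ hyperedges exist in the undirected model \cite{CKN20}, and with $O(n^2\log n/\eps^2)$ hyperedges in the directed model \cite{KPS24}.
These counts do not depend on the rank $r$.
The number of bits does, because each hyperedge has to be written down.
An arbitrary data structure, or {\em sketch}, might avoid this cost.

Kapralov, Krauthgamer, Tardos and Yoshida \cite{KKTY21} began the study of this question.
They proved that $\Omega(nr)$ bits are needed for a small constant $\eps$ when $r=n^{O(1/\log\log n)}$.
For larger ranks their bound is weaker and requires $\eps\to0$.
Khanna, Putterman and Sudan \cite{KPS24} proved that $n^{3-o(1)}$ bits are needed in the directed model when $\eps=2^{-O(\sqrt{\log n})}$.
Bounds for coverage functions \cite{CGKPTT26,LMTU16} can also be transferred to hypergraphs, as we explain in Section~\ref{sec:related}.
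All of these arguments need a small error.
They leave open whether a constant or polylogarithmic approximation factor would bring the space down to nearly linear in $n$.

\subsection{Problem Formulations}

\topic{Sketches for set functions.}
We use one definition for all the functions in this paper.

\begin{definition}
Let $\alpha\ge1$, and consider a class of nonnegative functions on the subsets of $V$.
An \emph{$\alpha$-sketch of size $s$} for the class is an encoder, which maps a function $f$ to a string $\sigma\in\{0,1\}^s$, together with a decoder $\est$.
For every $f$ in the class, with probability at least $2/3$,
\[
f(S)\le \est(\sigma,S)\le \alpha f(S)\qquad\text{for all } S\subseteq V .
\]
The encoder and the decoder may share random bits, and their running time is unrestricted.
\end{definition}

\topic{Coverage functions.}
Given finite sets $(A_v)_{v\in V}$, their {\em coverage function} is $f(S)=|\bigcup_{v\in S}A_v|$.
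Its {\em frequency} is the largest number of sets that contain a common element.

Throughout, $\log$ is in base $2$, $[q]=\{1,\ldots,q\}$, and $\ent$ is the binary entropy function.

\subsection{Our Results}

\topic{Small error.}
Our first result determines the complexity in all three parameters, up to the factor $\log n$ in the size of the best known sparsifiers.

\begin{theorem}
\label{thm:small}
For every integer $k\ge1$ there is $c_k>0$ with the following property.
Let $n$ be sufficiently large, $k+3\le r\le n$, and $n^{-k/2}\le\eps\le c_k$.
Then a $(1+\eps)$-sketch for the cuts of hypergraphs of rank at most $r$ has size
\[
\Omega_k\bigl(nr\log(2n/r)/\eps^2\bigr)\ \text{ (undirected)},\qquad
\Omega_k\bigl(n^2r\log(2n/r)/\eps^2\bigr)\ \text{ (directed)}.
\]
Both bounds are attained up to a factor $O_k(\log n)$.
\end{theorem}

We give each hyperedge a short address and fill the rest of it with a codeword.
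If two hypergraphs differ in many codewords, a random set of vertices exposes the difference, and a suitable set of addresses turns it into a difference of cut values.
The proof is in Section~\ref{sec:small}.

\topic{Large approximation factors.}
Our main result is that the bound survives, up to a factor $r^{o(1)}$, when the approximation is very coarse.

\begin{theorem}
\label{thm:large}
For every $\gamma\in(0,1)$ there are $\delta>0$ and $r_0$ such that, for $r_0\le r\le n$, an $r^{\delta}$-sketch for the cuts of hypergraphs of rank at most $r$ has size at least
\[
nr^{1-\gamma}\ \text{ (undirected)},\qquad n^2r^{1-\gamma}\ \text{ (directed)}.
\]
Conversely, for every $\alpha\ge2$ there are $\alpha$-sketches of size $O(n(1+r/\alpha)\log^2n)$ and $O(n^2(1+r/\sqrt{\alpha})\log^2n)$, respectively.
\end{theorem}

So for $r=n^{\Omega(1)}$, the space can be reduced by a polynomial factor if and only if the approximation factor is polynomial.
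At unbounded rank, an $n^{o(1)}$-approximation needs $n^{2-o(1)}$ bits in the undirected model and $n^{3-o(1)}$ bits in the directed model.

As in \cite{KKTY21}, the proof uses a graph that splits into induced matchings, but the roles are different.
There, a query is built from one matching, so the tolerable error is limited by the fraction of vertices that a matching covers.
Here, each matching is a {\em vertex} of the hypergraph, and a query consists of matchings through one vertex of the graph.
The tolerable factor is then governed by the {\em density} of the graph, which can be close to $1$ by a construction of Alon, Moitra and Sudakov \cite{AMS13}.
The proof is in Section~\ref{sec:large}.

\topic{A threshold at factor 2.}
For coverage functions, the lower order loss in Theorem~\ref{thm:large} cannot be removed entirely, and we locate the factor at which it appears.

\begin{theorem}
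\label{thm:threshold}
Fix $\alpha\ge1$, and let $s_\alpha(n)$ be the smallest size of an $\alpha$-sketch for coverage functions with $n$ sets and $n$ elements.
If $\alpha<2$, then $s_\alpha(n)=\Theta(n^2)$.
If $\alpha>2$, then $n^{2-o(1)}\le s_\alpha(n)\le o(n^2)$.
\end{theorem}

\topic{Applications.}
In an undirected {\em network}, each edge is live independently with a given probability.
The {\em spread} $\spread(S)$ is the expected number of vertices joined to $S$ by live paths, including $S$ itself.
This is the influence of $S$ in the independent cascade model \cite{KKT03}.
An {\em $\alpha$-sparsifier} of a network is any network on the same vertices in which every spread is within a factor $\alpha$ of the original, in both directions.
Unlike cuts, spreads have no sparsifiers of nearly linear size.

\begin{theorem}
\label{thm:spread}
For every $\gamma\in(0,1)$ there is $\delta>0$ such that the following holds for all large $n$.
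An $n^\delta$-sketch for the spread in $n$-vertex undirected networks has size at least $n^{4/3-\gamma}$.
Moreover, some such network has no $n^\delta$-sparsifier with fewer than $n^{4/3-\gamma}$ edges.
\end{theorem}

This theorem and a consequence for data streams are proved in Section~\ref{sec:app}.

\subsection{Other Related Work}
\label{sec:related}

For graphs, Andoni et al.\ \cite{ACKQWZ16} proved that a $(1+\eps)$-sketch needs $\Omega(n/\eps^2)$ bits.
Carlson et al.\ \cite{CKST19} raised this to $\Omega(n\log n/\eps^2)$ for $\eps=\omega(n^{-1/4})$.
Our Lemma~\ref{lm:count} follows their method of counting the inputs that can share a sketch.
Lower bounds on the bit size of directed {\em sparsifiers} appear in \cite{KeK24,OST23}, but they do not apply to general sketches.

Small sketches for coverage functions were given by Badanidiyuru et al.\ \cite{BDFKNR12}.
Recently, Chierichetti et al.\ \cite{CGKPTT26} obtained quadratic lower bounds for them at small error.
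Their work is connected to the itemset frequency bounds of Liberty et al.\ \cite{LMTU16}, which have order $n^2/\eps^2$ up to an iterated logarithm.
Using disjoint copies and Lemma~\ref{lm:reduce} below, these results give $\Omega(nr)$ for undirected cuts at a small constant error.
They also give $nr/\eps^2$, up to an iterated logarithm, when $\eps\ge r^{-O(1)}$.
We regard these two consequences as known.
Theorem~\ref{thm:small} gains the factor $\log(2n/r)$, removes the iterated logarithm, and allows $\eps$ to be polynomially small in $n$ even when $r$ is bounded.
We know of no earlier counterpart of Theorems~\ref{thm:large} and~\ref{thm:spread}, or of the threshold in Theorem~\ref{thm:threshold}.

Graphs that split into induced matchings go back to Ruzsa and Szemer\'edi \cite{RS78}, and they are a standard source of streaming lower bounds \cite{GKK12}.
Assadi et al.\ \cite{ABKL23} used the regularity lemma to get $o(n^2)$ space for matchings, and our upper bound in Theorem~\ref{thm:threshold} is in the same spirit.
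Sparsification of networks for influence and epidemics has been studied experimentally \cite{MBCGU11,MSM22}.
Small influence sketches are known when each query only has to succeed individually \cite{CDPW14}.

\section{From Coverage Functions to Cuts}

Let $(f_X)_{X\in\calX}$ be a finite family of set functions.
We call $X$ and $Y$ {\em $\alpha$-confusable} if $f_X\le\alpha f_Y$ and $f_Y\le\alpha f_X$ on all sets.
Let $\kappa$ be the maximum, over $X$, of the number of $Y$ that are $\alpha$-confusable with $X$, counting $X$ itself.
The {\em $\alpha$-content} of the family is $\log(|\calX|/\kappa)$.

\begin{lemma}
\label{lm:count}
If a class contains a family of $\alpha$-content $I$, then every $\alpha$-sketch for the class has size at least $I-1$.
\end{lemma}

\begin{proof}
By averaging, we can fix the random bits so that the sketch succeeds on at least $2|\calX|/3$ members.
If $X$ and $Y$ both succeed and have the same string $\sigma$, then $f_X(S)\le\est(\sigma,S)\le\alpha f_Y(S)$ for all $S$, and symmetrically.
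So each string serves at most $\kappa$ successful members, and $2^s\kappa\ge2|\calX|/3$.
\end{proof}

\begin{observation}
\label{ob:sum}
Suppose $\calX$ has $\alpha$-content $I$.
Consider a family indexed by $(X_1,\ldots,X_h)\in\calX^h$, in which each $f_{X_j}$ is read off by a fixed collection of queries.
Then this family has $\alpha$-content at least $hI$.
\end{observation}

\begin{proof}
Confusable tuples are confusable in every coordinate, so each tuple is confusable with at most $\kappa^h$ tuples.
\end{proof}

The next lemma lets us work with coverage functions only.
Its directed part adapts the idea of \cite{KPS24} of storing many instances under different heads.

\begin{lemma}
\label{lm:reduce}
Suppose some family of coverage functions with at most $n/2$ sets and frequency at most $r-1$ has $\alpha$-content $I$.
Then an $\alpha$-sketch for the cuts of $n$-vertex hypergraphs of rank at most $r$ has size at least $I-1$ in the undirected model, and at least $\lfloor n/2\rfloor I-1$ in the directed model.
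\end{lemma}

\begin{proof}
Use one vertex for each set.
For a covered element $b$, let $V_b=\{v: b\in A_v\}$.

In the undirected model, add a vertex $z$ and a hyperedge $V_b\cup\{z\}$ for each covered $b$.
If $S$ consists of set vertices, then the cut value of $S$ is exactly its coverage.

In the directed model, add vertices $z_1,\ldots,z_h$, where $h=\lfloor n/2\rfloor$, and take $h$ members $X_1,\ldots,X_h$ of the family.
For each $j$ and each covered element $b$ of $X_j$, add a hyperedge with tail $V_b$ and head $\{z_j\}$.
The cut value of $S\cup\{z_l:l\ne j\}$ is $f_{X_j}(S)$.

Now apply Observation~\ref{ob:sum} and Lemma~\ref{lm:count}.
\end{proof}

We will use two standard counting facts.
\begin{enumerate}
\item[F1.] At most $2^Lq^{(1-\theta)L}$ words in $[q]^L$ agree with a given word in at least $\theta L$ positions.
\item[F2.] For $\theta\le1/2$, a set of size $L$ has at most $2^{\ent(\theta)L}$ subsets of size at most $\theta L$. Note that $\ent(1/20)<0.29$.
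\end{enumerate}

\section{Sketches with Small Error}
\label{sec:small}

\topic{Construction:}
Fix integers $k,\ell,p,a\ge1$ and $q\ge2^{10}$.
We identify a word $x\in[q]^\ell$ with the subset $\{(j,x_j):j\in[\ell]\}$ of $D=[\ell]\times[q]$.
Choose words greedily so that any two of them agree in at most $\ell/2$ positions.
By F1, this gives a code $\calC$ with $|\calC|\ge(\sqrt q/2)^\ell$.

Let $P_0,\ldots,P_k$ be pairwise disjoint and disjoint from $D$, with $|P_0|=p$ and $|P_1|=\cdots=|P_k|=a$.
The sets of our coverage functions are indexed by $D\cup P_0\cup\cdots\cup P_k$.
The elements are the $m=pa^k$ {\em addresses} $i=(i_0,\ldots,i_k)\in P_0\times\cdots\times P_k$.
An instance $X\in\calC^m$ assigns a codeword $X_i$ to each address.
Element $i$ belongs to the sets indexed by $i_0,\ldots,i_k$ and by the members of $X_i$.
So the frequency is $\ell+k+1$.

Let $T\subseteq D$, let $B_j\subseteq P_j$ for $0\le j\le k$, and put $S=T\cup\bigcup_j(P_j\setminus B_j)$.
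Then
\begin{equation}
\label{eq:box}
f_X(S)=m-\sum_{i\in B_0\times\cdots\times B_k}\mathbf 1[X_i\cap T=\emptyset].
\end{equation}

\begin{lemma}
\label{lm:separate}
If $X_i\ne Y_i$ for at least $m/2$ addresses $i$, then some $S$ satisfies
\[
|f_X(S)-f_Y(S)|\ge \frac{m}{20\cdot6^k\,a^{k/2}} .
\]
\end{lemma}

\begin{proof}
We first choose $T$.
Include each member of $D$ independently with probability $1/(2\ell)$, and let
$\Delta_i=\mathbf 1[X_i\cap T=\emptyset]-\mathbf 1[Y_i\cap T=\emptyset]$.
If $X_i\ne Y_i$, then $|Y_i\setminus X_i|\ge\ell/2$, and so
\[
\Pr[\Delta_i=1]\ge\Bigl(1-\frac1{2\ell}\Bigr)^{\ell}\bigl(1-e^{-1/4}\bigr)\ge\frac12\bigl(1-e^{-1/4}\bigr)>\frac1{10}.
\]
The same holds for $\Pr[\Delta_i=-1]$.
Hence we can fix $T$ so that $\Delta_i\ne0$ for at least $m/10$ addresses.

Next, give each $v\in P_1\cup\cdots\cup P_k$ an independent uniform sign $s_v$.
For $u\in P_0$, let
\[
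Z_u=\sum_{i:\,i_0=u}\Delta_i\,s_{i_1}\cdots s_{i_k},
\]
and let $m_u\le a^k$ be the number of nonzero terms in this sum.
Then $\E Z_u^2=m_u$.
Bonami's lemma \cite[Chapter 9]{OD14} states that $\E Z^4\le9^k(\E Z^2)^2$ for every polynomial $Z$ of degree at most $k$ in independent uniform signs.
Together with H\"older's inequality $\E Z^2\le(\E|Z|)^{2/3}(\E Z^4)^{1/3}$, it gives
\[
\E|Z_u|\ge3^{-k}\sqrt{m_u}\ge3^{-k}m_u/a^{k/2}.
\]
Fix signs for which $\sum_u|Z_u|$ is at least its expectation.
For $u\in P_0$, choose $s_u\in\{\pm1\}$ with $s_uZ_u=|Z_u|$.
We obtain
\[
\sum_i\Delta_i\,s_{i_0}s_{i_1}\cdots s_{i_k}\ge\frac{m}{10\cdot3^k\,a^{k/2}} .
\]
Splitting each $P_j$ by sign divides the addresses into $2^{k+1}$ boxes $B_0\times\cdots\times B_k$, and the product of the signs is constant on each box.
So on some box, $|\sum_i\Delta_i|\ge m/(20\cdot6^ka^{k/2})$.
The lemma now follows from \eqref{eq:box}.
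\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $c_k=1/(40\cdot6^k)$, and set
\begin{align*}
p&=\Bigl\lfloor\frac{n}{4(k+1)}\Bigr\rfloor, & a&=\min\bigl\{p,\lfloor(c_k/\eps)^{2/k}\rfloor\bigr\},\\
\ell&=\min\bigl\{r-k-2,\lfloor n/2^{12}\rfloor\bigr\}, & q&=\Bigl\lfloor\frac n{4\ell}\Bigr\rfloor .
\end{align*}
There are at most $(k+1)p+\ell q\le n/2$ sets, and the frequency is at most $r-1$.
Since $n^{-k/2}\le\eps\le c_k$, we have $a\ge1$ and $m=pa^k=\Omega_k(n/\eps^2)$.
Also $\ell=\Omega_k(r)$ and $q\ge\max\{2^{10},n/(8r)\}$, so $\log q=\Omega(\log(2n/r))$.

Suppose $X$ and $Y$ are $(1+\eps)$-confusable.
All values are at most $m$, so $|f_X(S)-f_Y(S)|\le\eps m$ for every $S$.
The bound in Lemma~\ref{lm:separate} is at least $2\eps m$, so $X$ and $Y$ differ at fewer than $m/2$ addresses.
Thus $\kappa\le2^m|\calC|^{m/2}$, and the content is at least
\[
m\Bigl(\frac12\log|\calC|-1\Bigr)\ge m\ell\Bigl(\frac14\log q-\frac32\Bigr)\ge\frac{m\ell\log q}{10}
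=\Omega_k\Bigl(\frac{nr\log(2n/r)}{\eps^2}\Bigr).
\]
Lemma~\ref{lm:reduce} gives both lower bounds.
The upper bounds come from storing a sparsifier; see Lemma~\ref{lm:store} in Appendix~\ref{app:store}.
\end{proof}

\section{Sketches with Large Approximation Factors}
\label{sec:large}

We first give a short argument that works for every factor below $2$.
We then prove Theorem~\ref{thm:large}, and finally show that the short argument has no analogue above $2$.

\subsection{Factors Below 2}

\begin{lemma}
\label{lm:below}
Fix $\alpha<2$, and let $n$ be large and $3\le r\le n$.
There is a family of coverage functions with at most $n/2$ sets, at most $n$ elements and frequency at most $r-1$, whose $\alpha$-content is $\Omega_\alpha(nr\log(2n/r))$.
\end{lemma}

\begin{proof}
Let $\theta=2-\alpha$ and $q_0=\lceil2^{2/\theta}\rceil$.
Set $m=\lfloor n/4\rfloor$, $\ell=\min\{r-2,\lfloor n/(4q_0)\rfloor\}$ and $q=\lfloor n/(4\ell)\rfloor\ge q_0$.
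The elements are $1,\ldots,m$, and every singleton is one of the sets.
An instance is a matrix $X\in[q]^{m\times\ell}$.
For each $v=(j,c)\in[\ell]\times[q]$, it has the additional set $A_v^X=\{i:X_{ij}=c\}$.

Let $X$ and $Y$ be $\alpha$-confusable, and fix $v$.
Let $S$ consist of $v$ and the singletons of the elements of $A_v^Y$.
Then $f_Y(S)=|A_v^Y|$ and $f_X(S)=|A_v^X\cup A_v^Y|$.
Hence $|A_v^X\setminus A_v^Y|\le(\alpha-1)|A_v^Y|$.
Summing over $v$ shows that $X$ and $Y$ differ in at most $(1-\theta)m\ell$ entries.
By F1, the content is at least $m\ell(\theta\log q-1)\ge\frac12\theta m\ell\log q$.
Finally, $\ell=\Omega_\alpha(r)$ and $q\ge\max\{4,n/(8r)\}$, which gives the stated bound.
\end{proof}

\subsection{Nearly Complete Graphs and Induced Matchings}

Let $F\subseteq Q\times Q$.
We call $M\subseteq F$ an {\em induced matching} if $(t,b')\notin F$ for any two distinct pairs $(t,b),(t',b')\in M$.
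In particular, the pairs of $M$ have distinct first coordinates and distinct second coordinates.
The next lemma is a bipartite form of the geometric construction of Alon, Moitra and Sudakov \cite{AMS13}.
We include a proof because we need the dependence on the density.

\begin{lemma}
\label{lm:ams}
Let $q\ge2$ and $d$ be integers, let $0<\beta<1$, and suppose $d\ge2q^4\ln(2/\beta)$.
Put $Q=[q]^d$ and $N=q^d$.
There is a set $F\subseteq Q\times Q$ with $|F|\ge(1-\beta)N^2$ that can be partitioned into at most $10^dN$ induced matchings.
\end{lemma}

\begin{proof}
For independent uniform $t,b\in Q$, the quantity $\|t-b\|^2$ is a sum of $d$ independent terms in $[0,q^2]$.
Let $\mu$ be its mean, and let
\[
F=\bigl\{(t,b): \bigl|\,\|t-b\|^2-\mu\,\bigr|\le d/2\bigr\}.
\]
By Hoeffding's inequality, $F$ misses at most a fraction $2e^{-d/(2q^4)}\le\beta$ of the pairs.

The number of $x\in\Z^d$ with $\|x\|^2\le d$ is at most $e^d(\sum_{j\in\Z}e^{-j^2})^d\le5^d$.
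So we can color $Q$ greedily with $5^d$ colors in such a way that distinct points of the same color have squared distance greater than $d$.
Group the pairs $(t,b)\in F$ by the sum $t+b$ and the color of $t$.
There are at most $(2q)^d5^d=10^dN$ groups.

Let $(t,b)$ and $(t',b')$ be distinct pairs in one group.
Since $t+b=t'+b'$, we have $t\ne t'$, and hence $\|t-t'\|^2>d$.
Put $u=t-b$ and $u'=t'-b'$.
Then $t-b'=(u+u')/2$ and $t-t'=(u-u')/2$.
The parallelogram law gives
\[
\|t-b'\|^2=\frac{\|u\|^2+\|u'\|^2}2-\|t-t'\|^2<\mu+\frac d2-d=\mu-\frac d2 .
\]
So $(t,b')\notin F$.
\end{proof}

For $t\in Q$, we call $b$ {\em bad for $t$} if $(t,b)\notin F$, and we let $m_t$ be the number of such $b$.
Note that $\sum_tm_t\le\beta N^2$.

\subsection{Factors up to $r^\delta$}

\topic{Construction:}
Apply Lemma~\ref{lm:ams} with $\beta=1/(40\alpha)$.
The elements are the points $b\in Q$, and there is one set for each matching $M$ in the partition.
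An instance is an arbitrary subset $X\subseteq F$, and its sets are
\[
A_M^X=\{b:(t,b)\in M\cap X\text{ for some }t\}.
\]
An element $b$ lies in at most one set for each pair $(t,b)$, so the frequency is at most $N$.

\begin{lemma}
\label{lm:content}
If $d\ge2q^4\ln(80\alpha)$, then this family has $\alpha$-content at least $N^2/2$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be $\alpha$-confusable, and fix $t\in Q$.
Let $D_t$ be the set of pairs in $X\setminus Y$ with first coordinate $t$.
Let $S$ be the collection of the matchings that contain these pairs.

In $X$, the collection $S$ covers the second coordinate of every pair in $D_t$.
So $f_X(S)\ge|D_t|$.

Now suppose $S$ covers $b'$ in $Y$.
Then some $M\in S$ contains a pair $(t',b')\in Y$.
The same matching contains a pair $(t,b)\in D_t$, which is not in $Y$.
These two pairs are distinct and $M$ is induced, so $b'$ is bad for $t$.
Therefore $f_Y(S)\le m_t$.

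It follows that $|D_t|\le\alpha m_t$.
Summing over $t$ gives $|X\setminus Y|\le\alpha\beta N^2=N^2/40$.
By symmetry, $|X\triangle Y|\le N^2/20$, and F2 gives $\kappa\le2^{0.29N^2}$.
There are $2^{|F|}\ge2^{0.975N^2}$ instances, so the content is at least $N^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We begin with the lower bounds.
Let
\[
q=\lceil100^{2/\gamma}\rceil,\qquad\delta=\frac1{8q^4\ln(10q)},\qquad\alpha=r^\delta,
\]
and let $d$ be the largest integer with $(10q)^d\le r/2$.
For large $r$, we have
\[
d\ge\frac{\ln r}{2\ln(10q)}\ge2q^4\ln80+\frac{\ln r}{4\ln(10q)}=2q^4\ln(80\alpha).
\]
So Lemma~\ref{lm:content} applies.
Its family has at most $(10q)^d\le n/2$ sets and frequency at most $N\le r-1$.

Take $h=\lfloor n/(2(10q)^d)\rfloor\ge n/(4(10q)^d)$ instances on disjoint sets and disjoint elements.
The result has at most $n/2$ sets and $n$ elements, and its frequency is still at most $N$.
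We have $(10q)^d>r/(20q)$ and $100^d\le q^{d\gamma/2}\le r^{\gamma/2}$.
By Observation~\ref{ob:sum}, the content is therefore at least
\[
\frac{hN^2}2\ge\frac n8\cdot\frac{(10q)^d}{100^d}\ge\frac{nr^{1-\gamma/2}}{160q}\ge4nr^{1-\gamma}
\]
for large $r$.
Both lower bounds follow from Lemma~\ref{lm:reduce}.

For the upper bounds, we lower the rank before sparsifying.
In the undirected model, let $j=\lfloor\alpha/2\rfloor$.
In each hyperedge $e$, fix a vertex $v$, and split $e\setminus\{v\}$ into at most $j$ parts of size at most $\lceil r/j\rceil$.
Replace $e$ by these parts, each with $v$ added and with the weight of $e$.
A set cuts $e$ if and only if it cuts at least one of the new hyperedges.
So every cut value is multiplied by a factor in $[1,j]$.

In the directed model, let $j=\lfloor\sqrt{\alpha/2}\rfloor$.
Split the tail and the head into at most $j$ parts each, of size at most $\lceil r/j\rceil$, and use all pairs of a tail part and a head part.
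Every cut value is multiplied by a factor in $[1,j^2]$.

In both models the new rank is $O(1+r/j)$.
We store a $2$-sketch of the new hypergraph using Lemma~\ref{lm:store}.
\end{proof}

\subsection{Subquadratic Sketches Above Factor 2}

We view a coverage function as a bipartite graph between the $n$ sets $V$ and the $n$ elements $U$.
Then $f(S)=|\Gamma(S)|$, where $\Gamma(S)$ is the neighborhood of $S$.

We need the bipartite form of Szemer\'edi's regularity lemma (see \cite{KS96}).
It states that for every $\xi>0$ and all large $n$, there are partitions $V=V_0\cup\cdots\cup V_L$ and $U=U_0\cup\cdots\cup U_L$ with the following properties.
The number $L$ is bounded in terms of $\xi$, we have $|V_0|,|U_0|\le\xi n$, and all other parts have equal size.
Moreover, all but $\xi L^2$ of the pairs $(V_i,U_j)$ with $i,j\ge1$ are {\em regular}: any two subsets of relative size at least $\xi$ span an edge density within $\xi$ of that of the pair.

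\begin{lemma}
\label{lm:above}
For every fixed $\alpha>2$, we have $s_\alpha(n)=o(n^2)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/8)$ and let $\zeta=(\alpha-2)\eta/3$.
Choose $0<\xi\le\min\{\eta,\zeta\}$ with $\ent(\xi)\le\zeta^2\eta$, and apply the regularity lemma.
Call a pair {\em dense} if it is regular and has density greater than $\eta$.
The sketch has three parts.
\begin{enumerate}
\item The list of vertices in $V$ of degree at most $\eta n$, and all their edges.
\item The two partitions, the list of dense pairs, and all edges outside the dense pairs. There are at most $(\eta+3\xi)n^2\le4\eta n^2$ such edges.
\item The neighborhoods of $\lceil\eta n\rceil$ elements of $U$, possibly with repetitions. We choose them so that, for every $S_0\subseteq V$ with $|S_0|\le\xi n$, the fraction of them in $\Gamma(S_0)$ is within $\zeta$ of $f(S_0)/n$.
\end{enumerate}
The elements in part 3 exist.
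Indeed, by F2 and Hoeffding's inequality, independent uniform elements fail with probability at most $2^{\ent(\xi)n}\cdot2e^{-2\zeta^2\eta n}<1$ for large $n$.
By F2, the total size is at most $(\ent(\eta)+\ent(4\eta)+\eta+o(1))n^2$.
Since $\eta$ can be arbitrarily small, it remains to describe the decoder.

If every vertex of $S$ has degree at most $\eta n$, then part 1 gives $f(S)$ exactly.
Otherwise $f(S)>\eta n$.
For $i\ge1$, call $V_i$ {\em heavy} if $|S\cap V_i|\ge\xi|V_i|$.
Let $S_0$ be the part of $S$ that lies in the classes $V_i$, $i\ge1$, that are not heavy.
Then $|S_0|\le\xi n$, so part 3 gives a number $y$ with $|y-f(S_0)|\le\zeta n$.

Let $B$ consist of the neighbors of $S$ along the edges stored in part 2, together with every $U_j$ that forms a dense pair with a heavy class.
The decoder can compute $B$, and $\Gamma(S)\subseteq B\cup\Gamma(S_0)$.
Suppose $(V_i,U_j)$ is dense and $V_i$ is heavy.
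No edge joins $S\cap V_i$ to $U_j\setminus\Gamma(S)$, so regularity forces $|U_j\setminus\Gamma(S)|<\xi|U_j|$.
Hence $|B|\le f(S)+\xi n$.

The decoder returns $|B|+y+\zeta n$.
This is at least $|B|+f(S_0)\ge f(S)$.
It is at most $2f(S)+3\zeta n\le\alpha f(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The incidence matrix is an exact sketch with $n^2$ bits.
For $\alpha<2$, the lower bound follows from Lemmas~\ref{lm:count} and~\ref{lm:below} with $r=n$.
For $\alpha>2$, apply Lemma~\ref{lm:count} to the coverage functions in the proof of Theorem~\ref{thm:large}, with $r=n$ and arbitrarily small $\gamma$.
The upper bound is Lemma~\ref{lm:above}.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Sparsification in Data Streams}

Suppose an algorithm reads the hyperedges in one pass and then outputs a sparsifier.
Its final memory state is a sketch, so Theorems~\ref{thm:small} and~\ref{thm:large} bound its space from below.
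Our hard instances have unit weights and polynomially many hyperedges.
On such inputs, the insertion-only algorithms of \cite{CWXZ25,KPS25} use $(nr/\eps^2)\,\mathrm{polylog}\,n$ bits.
They are therefore optimal, up to logarithmic factors, throughout the range of Theorem~\ref{thm:small}.

\subsection{Spread in Undirected Networks}

We simulate the coverage functions of Lemma~\ref{lm:content} by networks.
The difficulty is that the edges are undirected, so a cascade can pass from an element back to a set and on to other elements.
To prevent this, we replace each set by many copies whose edges have small probability.
Each copy carries its own information.

\topic{Construction:}
Apply Lemma~\ref{lm:ams} with $\beta=1/(400\alpha)$, which requires $d\ge2q^4\ln(800\alpha)$.
Let $J=2N^2$ and $W=\lceil J/\beta\rceil$.
For each $b\in Q$, create a {\em block}, which is a path on $W$ vertices whose edges have probability $1$.
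One vertex of the block is its {\em port}.
For each matching $M$ and each $j\in[J]$, create a {\em seed} vertex $(M,j)$.

An instance is a subset $X\subseteq F\times[J]$.
For each $(t,b,j)\in X$, let $M$ be the matching that contains $(t,b)$, and join $(M,j)$ to the port of $b$ by an edge of probability $1/J$.
A seed is adjacent to at most $N$ ports, and a port is adjacent to at most $JN$ seeds.
Since $800\alpha\le10^d$, the number of vertices is at most
\[
10^dNJ+NW\le(2\cdot10^d+801\alpha)N^3\le4(10q^3)^d .
\]

\begin{lemma}
\label{lm:spread}
The spread functions of these networks form a family of $\alpha$-content at least $N^4$.
\end{lemma}

\begin{proof}
We first bound the spread of a single port in any instance.
Consider the simple paths from it that alternate between ports and seeds.
The expected number of such live paths with $2i$ edges is at most $(JN\cdot J^{-1}\cdot N\cdot J^{-1})^i=2^{-i}$.
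With $2i+1$ edges, it is at most $2^{-i}N$.
So in expectation the port reaches at most $2$ blocks and $2N$ seeds, and its spread is at most $2W+2N\le4W$.

Let $X$ and $Y$ be $\alpha$-confusable, and fix $t\in Q$.
Let $D_t$ be the set of triples in $X\setminus Y$ with first coordinate $t$, and let $S$ be the set of the corresponding seeds.
Then $|S|\le JN\le\beta WN$.

Let $c_b\le J$ be the number of triples in $D_t$ with second coordinate $b$.
In $X$, the block of $b$ is reached with probability at least $1-(1-1/J)^{c_b}\ge c_b/(2J)$.
Hence
\[
\spread_X(S)\ge\frac{W|D_t|}{2J}.
\]
In $Y$, the argument of Lemma~\ref{lm:content} shows that every port adjacent to $S$ belongs to some $b$ that is bad for $t$.
Every reached vertex outside $S$ is joined to one of these $m_t$ ports by a live path.
Hence
\[
\spread_Y(S)\le|S|+4Wm_t\le W(\beta N+4m_t).
\]
It follows that $|D_t|\le2\alpha J(\beta N+4m_t)$.
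Summing over $t$ gives $|X\setminus Y|\le10\alpha\beta JN^2=JN^2/40$.
By symmetry and F2, we have $\kappa\le2^{0.29JN^2}$.
There are at least $2^{0.975JN^2}$ instances, so the content is at least $JN^2/2=N^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Choose an integer $q\ge2$ with $4\ln q/\ln(10q^3)\ge4/3-\gamma/4$.
Let $\delta_0=1/(8q^4\ln(10q^3))$ and $\alpha=n^{\delta_0}$.
Let $d$ be the largest integer with $4(10q^3)^d\le n$.
For large $n$, we have $d\ge\ln n/(2\ln(10q^3))\ge2q^4\ln(800\alpha)$.
So the construction applies, and we pad it to $n$ vertices with isolated vertices.
By Lemmas~\ref{lm:count} and~\ref{lm:spread}, an $n^{\delta_0}$-sketch has size at least
\begin{equation}
\label{eq:spread}
q^{4d}-1\ge\Bigl(\frac n{40q^3}\Bigr)^{4/3-\gamma/4}-1\ge n^{4/3-\gamma/2}.
\end{equation}
This proves the first claim with $\delta=\delta_0/3$.

Suppose every $n$-vertex network had an $n^\delta$-sparsifier with fewer than $n^{4/3-\gamma}$ edges.
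Round the probabilities in the sparsifier down to multiples of $n^{-3}$.
Under the natural coupling, the set of live edges changes with probability at most $1/(2n)$.
So each spread decreases by at most $1/2$.
Nonempty sets have spread at least $1$, so this costs a factor of at most $2$.
Storing the rounded network gives a $2n^{2\delta}$-sketch of size $O(n^{4/3-\gamma}\log n)$.
For large $n$, this contradicts \eqref{eq:spread}.
\end{proof}

\section{Concluding Remarks}

We have shown that storing a sparsifier is a nearly optimal way to store the cuts of a hypergraph, unless the approximation factor is polynomial in the rank.
Several finer questions remain.
Theorem~\ref{thm:small} leaves a gap of $\log n$, which would be closed by sparsifiers with $O(n/\eps^2)$ hyperedges, or $O(n^2/\eps^2)$ in the directed model.
For factors $\alpha=r^\delta$, Theorem~\ref{thm:large} does not determine the exponent of the space as a function of $\delta$.
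Theorem~\ref{thm:threshold} does not cover $\alpha=2$, and its upper bound is proved only for coverage functions with $n$ elements.
Finally, we do not know whether $4/3$ is the right exponent in Theorem~\ref{thm:spread}.

\appendix

\section{Missing Details in Sections~\ref{sec:small} and~\ref{sec:large}}
\label{app:store}

The following lemma is a routine consequence of known sparsifiers.

\begin{lemma}
\label{lm:store}
Let $n^{-O(1)}\le\eps\le1$.
The cuts of hypergraphs of rank at most $r$ have $(1+\eps)$-sketches of size $O(nr\log(2n/r)\log n/\eps^2)$ in the undirected model, and of size $O(n^2r\log(2n/r)\log n/\eps^2)$ in the directed model.
\end{lemma}

\begin{proof}
Let $\eps'=\eps/20$.
There is a reweighted subset of $m$ hyperedges that preserves every cut within a factor $1\pm\eps'$.
Here $m=O(n\log n/\eps^2)$ in the undirected model \cite{CKN20}, and $m=O(n^2\log n/\eps^2)$ in the directed model \cite{KPS24}.

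Discard the hyperedges that no set cuts.
Each remaining weight is at most a cut value of the sparsifier, and hence at most $2^{n^{O(1)}}$.
Discard also the hyperedges of weight less than $\eps'/m$.
Nonzero cuts of the input have value at least $1$, so this changes them by a relative error of at most $\eps'$.
Cuts of value zero stay zero.
Round the remaining weights down to powers of $1+\eps'$, so that each takes $O(\log n)$ bits.

The vertices of a hyperedge, together with their division into tail and head, take $O(r\log(2n/r))$ bits.
This dominates the cost of the weight.
The stored hypergraph has every cut value between $1-3\eps'$ and $1+\eps'$ times the true value.
The decoder divides it by $1-3\eps'$, which gives a $(1+\eps)$-sketch.
\end{proof}

\end{document}
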